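# On the impossibility of characterizing the attracting spheres in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the embeddings of the $2$-sphere in $\mathbb R^3$ whose image is an attractor for a homeomorphism form a complete analytic set. Hence no Borel condition characterizes attracting surfaces. This remains true among spheres that bound $3$-cells and have homeomorphic complements. We also construct an attracting sphere on which every homeomorphism that realizes it has infinite topological entropy.

## Introduction

The realizability problem asks which compact subsets of $\mathbb R^3$ are attractors. For flows the answer is known, and it depends only on the complement of the set, which must be a product near the set [13, 22]. Global attractors are the cellular sets [11]. For local attractors of homeomorphisms there are obstructions [3, 19, 23] and a solution for knotted toroidal sets [4], but the general problem is described in [4] as wide open.

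Surfaces are a natural test case. Sánchez-Gabites [24] asked for the precise relation between the wildness of a surface and its realizability. He proved that if an attracting surface bounds a $3$-manifold and its set of wild points is totally disconnected, then that set is rectifiable. His proof uses a numerical invariant $r(K)$ of the complement [23].

We show that for unrestricted wild sets the question has no answer of this kind. Realizability of a sphere is not determined by its complement, nor by any Borel condition on the sphere. The reason is that the embedding of a sphere can dictate the dynamics on it. Positive entropy is known to be forced on certain attractors, such as solenoids [2, 17]. Here we force infinite entropy on a sphere.

Our model attractor is built as in Pixton [21] and Bonatti–Grines [6]. The chains of eyebolts come from Bing's hooked rug [5] and its variants by Alford [1] and Gillman [12]. The new steps are to make such a chain part of an attractor, and to prove that every realization must move along it.

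## 1. Statement of results

A compact set $K=f(K)$ is an *attractor* for a homeomorphism $f$ if it has a compact neighbourhood whose forward iterates eventually lie in any given neighbourhood of $K$. We say that $K\subseteq\mathbb R^3$ *is an attractor* if this holds for some homeomorphism of $\mathbb R^3$. A point of a surface is *wild* if the surface is not locally flat there.

Let $\mathcal Z$ be the space of nonempty closed subsets of the Cantor set.

**Theorem 1.** *There are embeddings of the $3$-ball in $\mathbb R^3$, depending continuously on $(Z,Z')\in\mathcal Z^2$, whose images $K_{Z,Z'}$ all have homeomorphic complements and for which the following are equivalent:*

1. *the sphere $\partial K_{Z,Z'}$ is an attractor;*
2. *the cell $K_{Z,Z'}$ is an attractor;*
3. *$Z$ and $Z'$ are homeomorphic.*

In particular, an attracting sphere and a nonattracting sphere can have homeomorphic complements.

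An analytic set is *complete* if every analytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel.

**Corollary 2.** *In the Polish space of embeddings $\mathbb S^2\to\mathbb R^3$, those whose image is an attractor form a complete analytic set. The same holds for embeddings of the $3$-ball.*

**Theorem 3.** *There is an attracting sphere $S\subseteq\mathbb R^3$ such that $f|_S$ has infinite topological entropy whenever $S$ is an attractor for $f$. Consequently no sphere ambient homeomorphic to $S$ is an attractor for a diffeomorphism, or for a locally Lipschitz homeomorphism.*

**Remark 4.** The wild sets of our spheres contain nondegenerate continua, so these results do not overlap with those of [24].

The paper is organized as follows. Section 2 describes an attracting cell with a feeler in which infinitely many knots are tied. In Section 3 we attach to the feeler a wild fin that is hooked through these knots. Section 4 makes the fin part of an attractor without changing the complement. Section 5 introduces marks that the complement does not detect. In Section 6 we show that every realization must push the knots towards the tip of the feeler, and the marks with them. The results above are deduced in Sections 7 and 8.

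## 2. A model attractor

Let $\Omega=\mathbb R^3-\{0\}$, $\varphi(x)=x/2$ and $\eta(x)=-\log_2|x|$. Let $D\subseteq D^+$ be the plane discs of radii $1$ and $2$.

Let $H$ be the group of the figure-eight knot. We use two standard consequences of the hyperbolicity of this knot.

* **(H1)** An action of $H$ on a tree, without inversions and with cyclic or trivial edge stabilizers, fixes exactly one vertex. Without a fixed vertex, the knot exterior would contain an essential sphere, disc or annulus [9, §2.3].
* **(H2)** $H$ does not embed in a free group or a surface group. By Mostow–Prasad rigidity, it does not embed with infinite index in the group of a hyperbolic $3$-manifold of finite volume.

By Myers [18], every loop in $\Omega/\varphi\cong\mathbb S^2\times\mathbb S^1$ is homotopic to a knot with hyperbolic exterior. Take such a knot $k_0$ homotopic to the circle factor, and tie a local figure-eight knot in it. A tubular neighbourhood of the result lifts to a tube $D^+\times\mathbb R\subseteq\Omega$ on which $\varphi(z,s)=(z,s+1)$. We may assume that the unit sphere meets this tube in discs $D^+\times\{s\}$. Put $T=D\times\mathbb R$. The local knots lie in disjoint balls $B_b=\varphi^b(B_0)$, $b\in\mathbb Z$, which meet the tube in $D^+\times[b+\frac13,b+\frac23]$.

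Cutting along the annuli $\partial B_b-T$ presents $\pi_1(\Omega-T)$ as a tree of groups with infinite cyclic edge groups. Its leaves are the groups $H_b=\pi_1(B_b-T)\cong H$. Its central vertex is the group of the infinite cyclic cover of the exterior of $k_0$. By (H1) and (H2), a subgroup of $\pi_1(\Omega-T)$ isomorphic to $H$ is conjugate into exactly one $H_b$. We call $b$ its *position*.

For $z\in\mathbb R^2$ put $\rho(z)=\max(|z|-1,0)$, and let
$$\mathcal U=\{(z,u)\in\mathbb R^2\times\mathbb R:\rho(z)|u|<1\}.$$
Let $g:\mathcal U\to\mathcal U$ double $u$, leave $z$ unchanged if $z\in D$, and otherwise move $z$ radially so as to halve $\rho$.

Each half $\{\pm u>0\}$ is identified with $\operatorname{int}D^+\times\mathbb R$ by setting $s=\log_2|u|$ and multiplying $\rho$ by $|u|$. This conjugates $g$ to $\varphi$. Use these identifications to glue two copies $\mathbb R^3_\pm$ of $\mathbb R^3$ to $\mathcal U$. We obtain a $3$-manifold $A$ with a homeomorphism $g$. Let $p$ and $q$ be the origins of $\mathbb R^3_+$ and $\mathbb R^3_-$. The $3$-cell
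$$K_0=\{(z,u):z\in D\}\cup\{p,q\}$$
attracts every compact subset of $A$. We identify $\Omega$ with $\mathbb R^3_+-\{p\}$, so that $K_0\cap\Omega=T$.

**Lemma 5.** *$A$ embeds in $\mathbb S^3$ in such a way that $g$ extends to a homeomorphism with a fixed point $\infty\notin A$.*

*Proof.* Let $\mathcal N$ be the union of $\{\rho\cdot\max(1,|u|)\le\frac12\}$ and two small balls of radius $2^{-m}$ about $p$ and $q$. This is a handlebody neighbourhood of $K_0$ with $g(\mathcal N)\subseteq\mathcal N$. The disc $d=\mathcal N\cap\{u=0\}$ cuts it into halves $\mathcal N_\pm$.

Pushing $\mathcal N_\pm$ off $d$ along a collar gives embeddings $\iota_\pm:\mathcal N_\pm\to\mathbb R^3_\pm$. Since $g=\varphi$ in these charts, $\iota_\pm g$ is isotopic to $\varphi\iota_\pm$, and hence to $\iota_\pm$.

Let $\iota:\mathcal N\to\mathbb S^3$ be the boundary connected sum of $\iota_+$ and $\iota_-$, so that some flat sphere meets $\iota(\mathcal N)$ exactly in $\iota(d)$. The same sphere presents $\iota g$ as the sum of $\iota_+g$ and $\iota_-g$. As for knots, the isotopy class of a sum depends only on those of its summands. So $\iota g\iota^{-1}$ extends to a homeomorphism $\bar g$ of $\mathbb S^3$.

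The complement of $\iota g(\mathcal N)$ is connected. Composing with a homeomorphism supported there, we make $\bar g$ fix a point outside $\iota(\mathcal N)$. Finally, the maps $\bar g^{-n}\iota g^n$ extend $\iota$ to $A$. ∎

**Lemma 6.** *$K_0$ has a basis of compact neighbourhoods $V_i\cup K_0$, with $V_{i+1}\subseteq V_i\subseteq A-K_0$, such that:*

1. *each component of $V_i$ is $\pi_1$-injective in $A-K_0$.*

*Moreover, let $\alpha$ map a finite connected graph into $\operatorname{int}V_i$, and suppose that its image group in $\pi_1(A-K_0)$ is isomorphic to $H$. Then:*

2. *a map into $\operatorname{int}V_i$ that is homotopic to $\alpha$ in $A-K_0$ is homotopic to $\alpha$ in $V_i$;*
3. *for large $j$, the map $\alpha$ is not homotopic in $A-K_0$ to a map into $V_j$.*

*Proof.* The orbit space $(A-K_0)/g$ is a closed $3$-manifold, namely two knot exteriors glued along a torus. Choose a map from it to $\mathbb R/\mathbb Z$ that induces this covering and has an incompressible surface as the preimage of $0$ [14, Lemma 6.5]. Lift it to $\xi:A-K_0\to\mathbb R$ with $\xi g=\xi+1$, and put $V_i=\{\xi\ge i\}$. This gives (1).

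The surface $\xi^{-1}(i)$ splits $\pi_1(A-K_0)$ over surface groups. By (H2), a subgroup isomorphic to $H$ fixes at most one vertex of the associated tree. Lift a homotopy between two maps as in (2) to the universal cover. Both ends lie in the piece corresponding to that vertex. This piece is simply connected, which proves (2). The same uniqueness gives (3), since $\alpha$ misses $V_{j-1}$ for large $j$. ∎

## 3. A wild fin

Throughout this section we use a $\varphi$-invariant metric on $\Omega$. Each step of the construction is piecewise linear and $\varphi$-equivariant. Given sets $E[b]$, $b\in\mathbb Z$, we write $E$, $E[\le n]$ and $E[\ge n]$ for the corresponding unions.

Choose a disc $D'\subseteq\operatorname{int}D^+$ meeting $D$ in a common boundary arc $a$, and let $J=\partial D'-a$. The *flat fin* $F=D'\times\mathbb R$ is the union of the blocks $F[b]=D'\times[b,b+1]$. Fix a point $o\in J$, and call the points $(o,b)$ *gates*. Choose a disc $Q_b\subseteq J\times[b,b+1]$ that meets $J\times\{b,b+1\}$ exactly in the two gates.

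### 3.1. Stage 1: the construction

For each $j\ge0$ we construct the following objects.

* A homeomorphism $h_j$ of $\Omega$ that is the identity on $T$ and on each $\partial F[b]-\operatorname{int}Q_b$. We put $F_j[b]=h_j(F[b])$.
* Finitely many $1$-handles of diameter less than $2^{-j}$, called *plugs*, attached to $F_j[b]$ along $h_j(\operatorname{int}Q_b)$. Their union with $F_j[b]$ is $P_j[b]$.
* Open regular neighbourhoods $N_j[b]$ of the $P_j[b]$, taken in a common triangulation that has $T$ as a subcomplex.

The $N_j[b]$ are chosen last, and may be as thin as we wish. We require that $\overline{N_j[b]}\subseteq N_{j-1}[b]$ for $j\ge1$, and that nonconsecutive blocks have disjoint closures. We also require that $N_j[b]$ and $N_j\cap T$ lie within $2^{-j}$ of $P_j[b]$ and $a\times\mathbb R$ respectively. Further thinness conditions appear in Lemma 7 and after Lemma 8.

*Level $0$.* The figure-eight knot has tunnel number one. So we can attach to $F[b]$ a $1$-handle in $\operatorname{int}B_b-T$, with both feet in $\operatorname{int}Q_b$, to obtain a set $P_0[b]$ such that $\pi_1(B_b-T-P_0[b])$ is free of rank two. We call this handle the *tunnel*. A short segment of it is the plug, and the closure of the rest of $P_0[b]$ is $F_0[b]$.

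*From level $j$ to level $j+1$.* Choose an arc in $\partial P_j[b]$ that joins the two gates and runs exactly once along the side of each plug. The rest of its interior should lie in $h_j(\operatorname{int}Q_b)$. These arcs form a line $\lambda_j$.

Choose closely spaced points $x_i$, $i\in\mathbb Z$, in order along $\lambda_j$, avoiding the plugs and the gates. Each gap between consecutive points should contain at most one gate or one passage along a plug, and not both. Erect a thin strip $\lambda_j\times[0,1]$ on the outside of $P_j$, and let
$$G=\lambda_j\times\{1\}\ \cup\ \bigcup_i\{x_i\}\times[0,1].$$
This is a ladder with one rail, whose rungs stand on $F_j$.

The $i$-th *stem* goes up the rung at $x_i$ and then backwards along the rail. Just before it reaches the top of the previous rung, end it with a tiny *ring* encircling the $(i-1)$-th stem. The stem and its ring, slightly thickened, form the *eyebolt* $e_i$. The eyebolts are disjoint. The small disc spanning the ring of $e_i$ is pierced once by the stem of $e_{i-1}$, and by nothing else.

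Let $P_{j+1}[b]$ be the union of $F_j[b]$ and the eyebolts standing on it. The old plugs are discarded. With fine enough choices, these eyebolts and their spanning discs lie in $N_j[b]$ and have diameter $O(2^{-j})$.

A segment of each ring is a new plug, and removing the new plugs leaves $F_{j+1}[b]$. What remains of an eyebolt is a $3$-cell attached along a disc. We obtain $h_{j+1}$ from $h_j$ by stretching a tiny half-ball of $F_j$ over each of these cells.

Put $\Phi[b]=\bigcap_jN_j[b]$. Then $\Phi\cap T=a\times\mathbb R$.

**Lemma 7.** *The choices can be made so that $h_j|_F$ converges to a homeomorphism $h:F\to\Phi$ with $h(F[b])=\Phi[b]$.*

*Proof.* We construct maps $r_j:N_j\to F$ extending $h_j^{-1}|_{F_j}$, under which the plugs have images of diameter $O(2^{-j})$.

Given $r_j$, choose level $j+1$ so fine that $r_j$ has oscillation $O(2^{-j})$ on each eyebolt. Choose the half-balls so that they and their preimages under $h_j$ have diameter less than $2^{-j-1}$. Let $r_{j+1}$ send each new plug into the corresponding preimage. Then $r_{j+1}$ is $O(2^{-j})$-close to $r_j$ on $P_{j+1}$, and hence on a sufficiently thin $N_{j+1}$. Also $h_{j+1}$ is $O(2^{-j})$-close to $h_j$ on $F$.

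So there are uniform limits $h:F\to\Phi$ and $r:\Phi\to F$. For $i>j$ the map $r_jh_i$ is $O(2^{-j})$-close to $r_ih_i=\mathrm{id}$, whence $rh=\mathrm{id}$. Every point of $N_j[b]$ is $O(2^{-j})$-close to $F_j[b]$, whence $h(F[b])=\Phi[b]$. ∎

### 3.2. Stage 2: sliding the fin forwards

**Lemma 8.** *$P_{j+1}[b]$ lies in the interior of a polyhedral ball contained in $N_j[b]$. Moreover, there is a homeomorphism $\theta$ supported in $N_j[b]$ such that:*

1. *$\theta(P_{j+1}[b])\subseteq N_j[b+1]$, and $\theta$ is the identity on $P_{j+1}[\ge b+1]$;*
2. *$\theta$ preserves each line $\{z\}\times\mathbb R$ of $T$ and moves no point of it backwards;*
3. *$\theta$ is isotopic to the identity through homeomorphisms preserving $T$.*

*Proof.* Slide the lines $\{z\}\times\mathbb R$ forwards along themselves in a thin neighbourhood of $F[b]$, fixing $s\ge b+1$, so as to squeeze $F[b]$ close to $D'\times\{b+1\}$. Conjugate this map by $h_j$. If the neighbourhood is thin enough and the squeezing strong enough, the result $\zeta$ fixes $P_{j+1}[\ge b+1]$ and sends $F_j[b]$ into $N_j[b+1]$. It therefore sends some regular neighbourhood $R\subseteq N_j[b]$ of $F_j[b]$ into $N_j[b+1]$. Notice that $R$ is a ball.

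An eyebolt together with its thickened spanning disc is a $3$-cell attached to $F_j$ along a disc. It can be shrunk close to its base by a homeomorphism supported near the cell and fixing $F_j\cup T$. The only other eyebolt that this disturbs is the preceding one.

Shrink the eyebolts of block $b$ into $\operatorname{int}R$ in this way, in increasing order. The first move drags along an eyebolt of block $b-1$, which is harmless. At each later move, the preceding eyebolt has already been withdrawn from the spanning disc and stays where it is. No eyebolt of a later block moves.

Let $\sigma$ be the composition of these moves. The required ball is $\sigma^{-1}(R)$, and $\theta=\zeta\sigma$. ∎

Let $\theta_j$ be the product of these homeomorphisms over all $b\equiv j\pmod 2$. Their supports are disjoint, and $\theta_j$ commutes with $\varphi^2$. We take $N_{j+1}$ so thin that the following hold.

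* **(S1)** $\theta_j(\overline{N_{j+1}[b]})$ lies in $N_j[\ge b]$ for every $b$, and in $N_j[\ge b+1]$ if $b\equiv j\pmod2$.
* **(S2)** $\overline{N_{j+1}[b]}$ lies in a polyhedral ball contained in $N_j[b]$.

### 3.3. Stage 3: fundamental groups

Fix $n\in\mathbb Z\cup\{\infty\}$ and put $Y_j=\Omega-T-P_j[\le n]$. The subsets $\Omega-T-\overline{N_j[\le n]}$ have the homotopy types of the $Y_j$, and they increase to $\Omega-T-\Phi[\le n]$. So the fundamental group of the latter is the direct limit of the groups $\pi_1(Y_j)$.

**Lemma 9.** *The map $\pi_1(Y_j)\to\pi_1(Y_{j+1})$ is injective. A subgroup of $\pi_1(Y_{j+1})$ that is isomorphic to $H$ and injects into $\pi_1(\Omega-T)$ is conjugate into $\pi_1(Y_j)$.*

*Proof.* If $n$ is finite, truncate the ladder $G$ after the last rung of block $n$. Put $Y=\Omega-T-F_j[\le n]-G$.

The union of $P_j[\le n]$ and the correspondingly truncated strip collapses to $P_j[\le n]$. Remove from it the open rectangles of the strip over the gaps that contain no plug. Each removal adds a $1$-handle to the complement. What remains collapses to $F_j[\le n]\cup G$: collapse each plug onto its ends and its segment of $\lambda_j$, and then collapse the adjacent rectangle through that segment. Hence $\pi_1(Y)$ is the free product of $\pi_1(Y_j)$ and a free group.

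Up to homotopy, $Y_{j+1}$ is obtained from $Y$ by changing a small ball around each trivalent vertex of $G$. The new piece is the ball minus a diameter, a ring around that diameter, and a stem from the ring to the boundary. Its group is free on the meridians of the diameter and the ring, and the meridian of the stem is their commutator. It is attached to $Y$ along a thrice-punctured sphere.

The three peripheral curves of this sphere are nontrivial in the new piece. They are also nontrivial in $Y$, by linking numbers, because every edge of $G$ lies on a cycle of $F_j[\le n]\cup G$. Every essential simple closed curve in a thrice-punctured sphere is peripheral. So the loop theorem shows that these spheres are $\pi_1$-injective on both sides. We obtain a graph of groups for $\pi_1(Y_{j+1})$ with $\pi_1(Y)$ as a vertex group. This proves injectivity.

The edge groups and the groups of the new pieces die in $\pi_1(\Omega-T)$. A subgroup as in the statement therefore meets all their conjugates trivially. By (H1) it is conjugate into $\pi_1(Y)$. By (H1) and (H2) it is then conjugate into the factor $\pi_1(Y_j)$. ∎

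**Proposition 10.**

1. *The set $W$ of wild points of $\partial(T\cup\Phi)$ in $\Omega$ is connected, contains all the gates, and lies in $\bigcup_bh(Q_b)$.*
2. *Let $n\in\mathbb Z$. If a composition $H\to\pi_1(\Omega-T-\Phi[\le n])\to\pi_1(\Omega-T)$ is injective, then its image has position greater than $n$.*

*Proof.* (1) Let $W'=\bigcap_i\overline{\bigcup_{j\ge i}\lambda_j}$. Block $b$ contributes to $W'$ a decreasing intersection of continua containing both gates, and this intersection lies in $h(Q_b)$. So it suffices to show that $W=W'$.

Near a point outside $W'$ the construction stops after finitely many levels, so the surface is locally flat there. Arbitrarily near a point of $W'$ there are tiny meridians of rings, a ring of level $j$ having its meridian just outside $N_j$. Such a loop links its ring, so it is essential in $Y_j$ with $n=\infty$. By Lemma 9 it is essential in $\Omega-T-\Phi$. Hence the point is wild.

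(2) Since $H$ is finitely presented, the first map factors through some $\pi_1(Y_j)$. By Lemma 9 we may assume, after conjugating, that $j=0$.

The spheres $\partial B_b$ split $\pi_1(Y_0)$ over cyclic groups, compatibly with the splitting of $\pi_1(\Omega-T)$. By (H1), $H$ fixes a vertex of the first tree. This vertex maps to the unique fixed vertex of the second. So if the position is $b$, then $H$ embeds in $\pi_1(B_b\cap Y_0)$. For $b\le n$ that group is free, which contradicts (H2). ∎

## 4. An attractor containing the fin

We now let the fin grow out of a new fixed point. Put $\Theta_j=\theta_0\theta_1\cdots\theta_j$. On $\Omega-\Phi$ this sequence is locally eventually constant. Its limit is an open embedding
$$\Theta:\Omega-\Phi\to\Omega$$
that commutes with $\varphi^2$ and equals $\Theta_j$ outside $N_{j+1}$.

By (S1), $\Theta_j(\overline{N_{j+1}[b]})\subseteq N_0[\ge b+j]$. Since the factors of $\theta_j$ are supported in single blocks, we also have $\theta_j(N_j[b])\subseteq N_j[\ge b-1]$. Therefore
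$$\Theta_j(N_j[b])\subseteq N_0[\ge b+j-2].\tag{4.1}$$
It follows that there is a constant $c$ such that
$$\eta(\Theta x)\ge\eta(x)+j-c\qquad\text{for }x\in N_j-\Phi.\tag{4.2}$$

Take the disjoint union of $\mathbb S^3-\{p\}$, the *incoming chart*, and $\Omega\cup\{p\}$, the *outgoing chart*. Identify each outgoing point $x\in\Omega-\Phi$ with the incoming point $\Theta x$. By (4.2) the graph of this identification is closed, so the result is a $3$-manifold $X^\circ$. Let $X=X^\circ\cup\{t\}$ be its one-point compactification.

The maps $g^2$ and $\varphi^2$ on the two charts define a homeomorphism $f$ of $X$. Let $K$ be the union of the incoming set $K_0-\{p\}$, the outgoing set $T\cup\Phi\cup\{p\}$, and $t$.

**Theorem 11.** *$X$ is a $3$-sphere. The set $K$ is a $3$-cell and an attractor for $f$, and $X-K=\mathbb S^3-K_0$.*

*Proof.* Since the $\theta_j$ preserve $T$, the set $X-K$ is the incoming copy of $\mathbb S^3-K_0$, where $f=g^2$. Attraction is a property of the dynamics on the complement, so $K$ is an attractor for $f$.

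*Claim 1. Every compact subset of $X^\circ$ lies in an open $3$-cell.*

Such a subset lies, for some $m$, in the union of the incoming set $(\mathbb S^3-\{p\})-\{\eta>m\}$ and the outgoing set $\{\eta\ge-m\}\cup\{p\}$. Choose $b$ so that $\eta<-m$ on $N_0[\le b]$. Then choose $j$ so that $\eta>m$ on $N_0[\ge b+j-2]$. Put
$$E=\Theta_j(\overline{N_{j+1}[b]}),\qquad E^-=\Theta_j(\overline{N_{j+1}[\le b]}),\qquad E^+=\Theta_j(\overline{N_{j+1}[\ge b]})\cup\{p\}.$$
Then $E^-\cap E^+=E$.

Define $\iota:\mathbb S^3-E\to X^\circ$ as follows. On $\mathbb S^3-E^+$ it is the inclusion in the incoming chart. On $(\Omega\cup\{p\})-E^-$ it is $\Theta_j^{-1}$, with values in the outgoing chart. The two definitions agree on the overlap, so $\iota$ is a local homeomorphism.

Injectivity could fail only if some $x\in\overline{N_{j+1}}-\overline{N_{j+1}[\le b]}$ outside $\Phi$ had $\Theta x\notin E^+$. Such a point can belong to $N_i[b']$, $i>j$, only if $b'\ge b+1$. In the composition $\theta_{j+1}\theta_{j+2}\cdots$, the factor $\theta_i$ with $i$ maximal such that $x\in N_i$ takes $x$ back by at most one block. By (S1), the subsequent factors do not take it back. Thus $\Theta x\in E^+$, and $\iota$ is an embedding.

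By (S2) there is a polyhedral ball $C$ with $\overline{N_{j+1}[b]}\subseteq C\subseteq N_j[b]$. By (4.1) and the choice of $b$ and $j$, the open $3$-cell $\iota(\mathbb S^3-\Theta_j(C))$ contains the given compact set. This proves Claim 1.

A monotone union of open $3$-cells is an open $3$-cell [7]. Hence $X^\circ\cong\mathbb R^3$ and $X\cong\mathbb S^3$.

*Claim 2. $K$ is a $3$-cell.*

Let $K_1=K-(\Phi-T)$. By Lemma 8(2), a point of either copy of $T$ has a well-defined coordinate $z\in D$. It also has two heights $s_{\rm in}\ge s_{\rm out}$, one in each chart. We set $s_{\rm in}=+\infty$ on the outgoing copy of $a\times\mathbb R$, and $s_{\rm out}=-\infty$ on the incoming copy. By (4.2) both heights are continuous. Put
$$v=e^{s_{\rm out}}-e^{-s_{\rm in}}.$$
For $z\notin a$, the function $v$ maps the line over $z$ homeomorphically onto $\mathbb R$. For $z\in a$, it maps the incoming line onto $(-\infty,0)$ and the outgoing line onto $(0,\infty)$. Along a sequence converging to $t$ we have $s_{\rm in}\to+\infty$ and $s_{\rm out}\to-\infty$, so $z\to a$ and $v\to0$.

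Thus $(z,v)\in T$, extended by the identity at $p$ and on the lower half of $K_0$, gives a homeomorphism from $K_1$ onto $K_0/(a\times\{0\})$. This quotient by a tame boundary arc is a $3$-cell.

By Lemma 7, $\Phi\cup\{t,p\}$ is the suspension of $D'$, which is another $3$-cell. The two cells meet in the suspension of $a$, a disc in the boundary of each. So their union $K$ is a $3$-cell. ∎

From now on we identify $X-\{\infty\}$ with $\mathbb R^3$, and subsets of $\Omega$ are understood in the outgoing chart. The wild set of $\partial K$ consists of the continuum $W\cup\{t,p\}$ and possibly the point $q$.

## 5. Blisters

Let $\beta$ be a round ball, with closed halves $\beta^\pm$ and equatorial disc $\beta^0$. The next lemma provides a wild disc in the spirit of [1].

**Lemma 12.** *There is a $3$-cell $\beta^*\subseteq\beta^-$ whose boundary has a continuum as its wild set, together with homeomorphisms*
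$$\beta^-\to\beta^*\qquad\text{and}\qquad e_0:\beta-\beta^*\to\beta-\beta^-$$
*that are the identity near $\partial\beta$.*

*Proof.* Repeat the construction with a straight tube, without knots or tunnels. The proofs of Proposition 10(1) and Theorem 11 apply unchanged. Now $K_0$ is tame, the wild set of $\partial K$ is a continuum, and $X-K=\mathbb S^3-K_0$. The two pairs coincide near $q$.

Remove a small standard open ball about $q$ from both pairs. From $(\mathbb S^3,K_0)$ we obtain $(\beta,\beta^-)$. From $(X,K)$ we obtain a ball containing a cell $\beta^*$, together with the two required homeomorphisms.

It remains to arrange that $\beta^*\subseteq\beta^-$. Push $\beta^0$ slightly into $\beta^+$, except in a thin collar of its boundary. In the second ball this gives a flat disc, which cuts off a half-ball containing $\beta^*$. Identify that ball and half-ball with $(\beta,\beta^-)$, by the identity near the boundary. ∎

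A family of sets is *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. Let $\{d_i\}$ be a null family of closed discs in the locally flat part of $\partial K$, each disjoint from the closure of the union of the others. Choose embeddings $\chi_i:\beta\to X-\{\infty\}$ with $\chi_i^{-1}(K)=\beta^-$ and $\chi_i(\beta^0)=d_i$. Their images should form a null family with the same disjointness property.

Replace each $\chi_i(\beta^-)$ by $\chi_i(\beta^*)$. We say that the resulting set $K'\subseteq K$ is obtained by *blistering* the discs. Lemma 12 gives homeomorphisms $K\to K'$ and
$$e:X-K'\to X-K,$$
both equal to the identity outside the balls $\chi_i(\beta)$.

**Proposition 13.** *Suppose that $K$ is an attractor for a homeomorphism $f_1$ of $X$ that fixes $\infty$ and permutes the parametrized discs $\chi_i|_{\beta^0}$ without finite orbits. Then $K'$ and $\partial K'$ are attractors.*

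*Proof.* The set $K'$ does not depend on the maps $\chi_i|_{\beta^+}$, so we may choose them again. Keep one in each orbit and transport it by the powers of $f_1$. Then squeeze these maps towards $\beta^0$, leaving each unchanged near $\beta^0$, until the images are again null and disjoint. If $f_1(d_i)=d_{i'}$, we now have $f_1\chi_i=\chi_{i'}$ near $\beta^0$ in $\beta^+$.

Put $f'=e^{-1}f_1e$ on $X-K'$. Near an interior point of the $i$-th blistered disc, $f'$ equals $\chi_{i'}\chi_i^{-1}$. At every other point of $\partial K'$ it extends continuously by $f_1$, because the balls form a null family. So $f'$ extends to a homeomorphism of $\partial K'$, and then over the cell $K'$ by coning. It is conjugate to $f_1$ on the complement, so it has $K'$ as an attractor.

If we use instead the extension $rv\mapsto\sqrt r\,f'(v)$ over $K'\cong\mathbb B^3$, where $|v|=1$, then $\partial K'$ is an attractor. ∎

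## 6. A rigidity theorem

Consider the open discs and the grid
$$I_b=h(J\times(b,b+1))\subseteq\partial K,\qquad L=\{t,p\}\cup\bigcup_b\partial I_b.$$
Let $K'$ be obtained by blistering discs that miss $L$ and all the $h(Q_b)$. Let $\mathcal D$ be the set of accumulation points of this family of discs. Assume that:

* **(D)** $\mathcal D$ contains $L$, and each $\mathcal D\cap I_b$ is a compact totally disconnected set, possibly empty, that misses $h(Q_b)$.

We take the half-balls $\chi_i(\beta^-)$ shallow. If $d_i\subseteq I_b$, the half-ball lies in $(D'-a)\times(b,b+1)$. Otherwise it misses $\Phi$. Let $I_b'\subseteq\partial K'$ be the disc corresponding to $I_b$.

**Theorem 14.** *Suppose that $K'$ or $\partial K'$ is an attractor for a homeomorphism $f'$ of $\mathbb R^3$. Then $f'(\mathcal D)=\mathcal D$, and there is an integer $s>0$ such that $f'^2(I_b')=I'_{b+s}$ for every $b$.*

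*Proof.* If $\partial K'$ is an attractor, then $f'$ preserves its bounded complementary domain. So in either case $K'$ is an attractor for $f'$.

The wild set of $\partial K'$ consists of $\mathcal D\cup W$, one continuum in each blister, and possibly $q$. Its isolated components are the continua in the blisters and possibly $\{q\}$. Their accumulation set is $\mathcal D$. Hence $f'$ preserves both $\mathcal D$ and $\mathcal D\cup W$.

The components of $\partial K'-\mathcal D$ that meet $W$ are the sets $I_b'-\mathcal D$. So $f'$ permutes the discs $I_b'$, preserving adjacency. Thus $\psi=f'^2$ satisfies $\psi(I_b')=I'_{b+s}$ for some integer $s$, and $\psi(p)=p$. We suppose that $s\le0$ and derive a contradiction.

Let $\Gamma$ be a wedge of two circles. Choose $\alpha_0:\Gamma\to B_0-T-\overline{N_0}$ inducing an isomorphism of fundamental groups, and put $\alpha_k=\varphi^k\alpha_0$. Let $\Delta$ be a meridian disc of $\overline{N_0}$ across the tunnel in $B_0$. Let $\ell\in\pi_1(\Gamma)$ correspond to $\partial\Delta$. Then $\pi_1(\Gamma)/\langle\!\langle\ell\rangle\!\rangle=H$, and $\alpha_k$ induces an isomorphism from $H$ onto $H_k$. We may choose the balls $\chi_i(\beta)$ to miss the images of all the $\alpha_k$.

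Let $O$ be a neighbourhood of $p$ such that $O$ and all the balls meeting it lie in the outgoing chart. Say that a map $\alpha:\Gamma\to O-K'$ is *$b$-special* if $\alpha(\ell)$ is nullhomotopic in $(O-K')\cup I_b'$.

*Claim 1. For large $k$, the map $\alpha_k$ is $k$-special, by nullhomotopies that converge to $p$.*

The loop $\alpha_k(\ell)$ is homotopic in $B_k-K$ to the boundary of $\varphi^k(\Delta)$. This disc meets $K'$ only in the part corresponding to $h((D'-a)\times(k,k+1))$. That part retracts onto $I_k'$, its intersection with $\partial K'$. Composing with the retraction proves the claim.

*Claim 2. If $\alpha$ is $b$-special, then $e\alpha$ induces a homomorphism $H\to\pi_1(\Omega-T)$. If this is injective, its image has position at least $b$.*

Apply to the nullhomotopy the map defined like $e$, but omitting the blisters of $I_b$. The result lies in $\Omega-T-\Phi[\le b-1]$, and so do the omitted balls that meet $O$. Hence $e\alpha(\ell)$ is nullhomotopic in that set. Proposition 10(2) now gives the claim.

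Identify $X-K'$ with $X-K=\mathbb S^3-K_0$ through $e$. The sets $V_i\cup K'$ from Lemma 6 then form a neighbourhood basis of $K'$. Under this identification, a map $\alpha$ into $O-K'$ becomes $\Theta e\alpha$. By Lemma 8(3), this is homotopic to $e\alpha$ in $\Omega-T$.

Fix $i$ so large that $V_i\cup K'$ is attracted to $K'$ under $\psi$, and that $\psi^n(V_i)\subseteq A-K_0$ for all $n\ge0$. By Claim 1 there is $k_1$ such that, for $k\ge k_1$, both $\alpha_k$ and $\psi^{-1}\alpha_k$ map into $\operatorname{int}V_i$, and $\psi^{-1}\alpha_k$ is $(k-s)$-special.

The homomorphism $H\to\pi_1(\Omega-T)$ induced by $\psi^{-1}\alpha_k$ is injective. Indeed, suppose that it kills a loop $w$. By Lemma 6(1), $\psi^{-1}\alpha_k(w)$ is nullhomotopic in $V_i$. Applying $\psi$, we see that $\alpha_k(w)$ is nullhomotopic in $A-K_0$. But $A-K_0$ consists of two copies of $\Omega-T$ joined along a $\pi_1$-injective annulus, so $H_k$ injects into its group. Therefore $w=1$ in $H$.

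By Claim 2, the image of this homomorphism has position $k'\ge k-s\ge k$. So $\psi^{-1}\alpha_k$ is homotopic in $A-K_0$ to $\alpha_{k'}\omega$ for some map $\omega:\Gamma\to\Gamma$. By Lemma 6(2), the homotopy can be taken in $V_i$. Applying $\psi^{n+1}$ gives
$$\psi^n\alpha_k\simeq\psi^{n+1}\alpha_{k'}\omega\quad\text{in }A-K_0,\qquad\text{for all }n\ge0.$$
Since $k'\ge k_1$, this step can be repeated indefinitely. Hence $\alpha_{k_1}$ is homotopic in $A-K_0$ into $\psi^n(V_i)$ for every $n$. By attraction it is homotopic into every $V_j$, which contradicts Lemma 6(3). ∎

## 7. The proof of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Choose a small standard ball about a point of $I_0-h(Q_0)$, with coordinates in which $K$ is the lower half. Place the Cantor set $2^{\mathbb N}$ in the interior of its equatorial disc.

For each finite binary word $w$, choose a round ball centred at a point $u_w$ of that disc, and parametrize it by a translation and a dilation of $\beta$. The doubles of these balls should be disjoint and miss the Cantor set. As $|w|\to\infty$, their radii and their distances to the cylinders $[w]$ should tend to zero. For $Z\in\mathcal Z$, the discrete set
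$$P(Z)=\{u_w:[w]\cap Z\ne\emptyset\}$$
accumulates exactly on $Z$. Copy this configuration into every $I_b$ using $\varphi^b$. Fix also a $\varphi$-invariant family of parametrized *grid discs* in the sets $I_b-h(Q_b)$, away from these configurations, that accumulates exactly on $L$.

Define $K_{Z,Z'}$ by blistering:

* all the grid discs;
* the discs centred at $P(Z)$ in $I_0$;
* the discs centred at $P(Z')$ in every $I_b$ with $b\ne0$.

These discs form a null family, since $I_b$ tends to $p$ or $t$ as $b\to\pm\infty$. The homeomorphism $K\to K_{Z,Z'}$ depends continuously on $(Z,Z')$, since the presence of any given blister is an open and closed condition. All the complements are homeomorphic to that of $K$.

Suppose that $K_{Z,Z'}$ or its boundary is an attractor. Condition (D) holds. By Theorem 14, some homeomorphism carries $\mathcal D\cap I_0'\cong Z$ onto $\mathcal D\cap I_s'\cong Z'$, where $s>0$. So $Z\cong Z'$.

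Conversely, suppose that $Z\cong Z'$. By Proposition 13, $K_{Z',Z'}$ and its boundary are attractors. It suffices to show that $K_{Z,Z'}$ is ambient homeomorphic to $K_{Z',Z'}$.

A homeomorphism between the remainders of two metrizable compactifications of $\mathbb N$ extends to the compactifications [20]. This gives a homeomorphism $Z\cup P(Z)\to Z'\cup P(Z')$. These are totally disconnected compacta in the interior of a disc, so it extends to a homeomorphism of the disc that fixes the boundary [16, Chapter 13]. Using the Schönflies theorem in a null family of disjoint neighbourhoods, make this extension a translation near each point of $P(Z)$. Extend it to the standard ball, as a product with the identity near the equatorial disc and as the identity on the boundary sphere.

Each blister can be shrunk radially to any smaller size within its doubled ball. Shrink corresponding blisters to the same sufficiently small size. The homeomorphism just constructed then carries one blistered cell onto the other. ∎

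*Proof of Corollary 2.* The condition that the image of an embedding is an attractor for a given homeomorphism is Borel in the pair. Indeed, it can be expressed by quantifying over integers and over metric neighbourhoods of rational radius. Projecting, we see that the sets in the statement are analytic.

By Camerlo and Gao [8], isomorphism of countable structures Borel reduces to homeomorphism on $\mathcal Z$. By Friedman and Stanley [10], there is such an isomorphism relation that is complete analytic as a set of pairs. Hence $\{(Z,Z'):Z\cong Z'\}$ is complete analytic. By Theorem 1 it is a continuous preimage of each of our sets. ∎

## 8. The proof of Theorem 3

We insert horseshoes in $\partial K$ and tie them to the grid.

*The dynamics.* On the incoming cylinder $\{(z,u):|z|=1\}\subseteq\partial K$ we have $f(z,u)=(z,4u)$. Choose a small arc of $\partial D$ away from $a$, over which the two heights agree. Take a flow on $\partial D$ whose rest points lie in this arc and consist of a monotone sequence and its limit $z_\infty$. The terms of the sequence should be alternately attracting and repelling, beginning with an attracting one.

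Modify $f$ on the cylinder by also applying this flow to $z$ for time $\max(1-|u|,0)$. The repelling rest points give sources on the circle $u=0$, whose basins lie in disjoint vertical strips. In a small repelling disc about the $n$-th source, replace the inverse map by Smale's horseshoe map of the disc with $2n$ legs. Call the resulting homeomorphism of the cylinder $\tau$. The standard properties of the horseshoe give the following.

* **(T1)** $\tau$ has a compact invariant set $\Lambda_n$ of entropy $\log 2n$ in the $n$-th disc.
* **(T2)** Some point $m_n$ has a backward orbit that accumulates on all of $\Lambda_n$, and a forward orbit along which $u\to+\infty$. To obtain the sign, reflect the inserted picture in $u=0$ if necessary.
* **(T3)** Each point of an open dense set has a neighbourhood whose backward iterates shrink to a point.

The map $\tau f^{-1}$ is isotopic to the identity with support in $|u|\le4$. Use this isotopy to extend it to a homeomorphism $\kappa$ of $X$ that preserves $|z|$ and is supported in $\{\,\bigl||z|-1\bigr|\le\frac18,\ |u|\le4\}$. Put $f_1=\kappa f$.

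The cell $K$ is an attractor for $f_1$. To see this, take the two balls in the neighbourhood $\mathcal N$ of Lemma 5 small enough to miss the support of $\kappa$. Then $\kappa g^2$ contracts these balls. It maps the tube $\{\rho\cdot\max(1,|u|)\le\frac12\}$ into itself, dividing $\rho$ by four. So it attracts $\mathcal N$ to $K_0$, and it equals $f_1$ on $X-K$.

*The marks.* Use outgoing coordinates on the strip $\overline{(\partial D-a)}\times\mathbb R\subseteq\partial K$, whose two edges lie in $L$. At positive heights, $f_1$ is translation by $2$. Replace each $m_n$ by an iterate with height in $[1,3]$, and pass to a convergent subsequence.

Draw the graph of a continuous function of $z$, with values in $[1,3]$, that starts on an edge of the strip at a noninteger height, passes through the $m_n$ in order, and ends at their limit. Attach a short vertical whisker at each $m_n$, with lengths tending to zero. Call the resulting set $\gamma_0$, and call its initial point its *foot*. The sets $\gamma_k=f_1^k(\gamma_0)$, $k\in\mathbb Z$, are disjoint. They form a locally finite family in the punctured basin of $p$.

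Choose a sequence of discs in the open strip, close to $\gamma_0$ and disjoint from it, that accumulates exactly on $\gamma_0$. By (T3), we can require all the iterates of the $i$-th disc to have diameter less than $1/i$. Blister all these iterates, parametrized equivariantly, and also the grid discs. Let $S$ be the boundary of the resulting cell. It is an attractor by Proposition 13.

Condition (D) holds, and in the punctured basin of $p$ the set $\mathcal D$ coincides with $L\cup\bigcup_k\gamma_k$. So the sets $\gamma_k$, with their feet removed, are exactly the components of $\mathcal D-L$ whose closures meet $L-\{t,p\}$.

*The entropy.* Let $S$ be an attractor for $f'$. By Theorem 14, $f'^2$ preserves $\mathcal D$ and shifts the discs $I_b'$ by some $s>0$. It therefore preserves $L$ and permutes the $\gamma_k$. Looking at their feet, we see that $s$ is even and that $f'^2(\gamma_k)=\gamma_{k+s/2}$.

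The order of the branch points of $\gamma_k$, counted from its foot, must be preserved. Hence $f'^2=f_1^{s/2}$ on the whole orbit of each $m_n$. By (T2) and continuity, the same equality holds on $\Lambda_n\subseteq S$. By (T1),
$$2\,h_{\rm top}(f'|_S)\ge\log 2n$$
for infinitely many $n$. So the entropy is infinite.

Finally, a locally Lipschitz map of $\mathbb R^3$ has finite entropy on every compact invariant set [15, Theorem 3.2.9]. Since entropy is a conjugacy invariant, the last assertion of the theorem follows. ∎
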